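\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{prob}{Problem}

\title{Sharp bounds for the number of\\ double-normal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two points $p,q$ of a finite set $V\subset\R^d$ are a double-normal pair if the orthogonal projection of $V$ onto the line $pq$ is contained in the segment $pq$. The largest number $N_d(n)$ of such pairs among $n$ points is $\frac12(1-1/k)n^2+o(n^2)$ for an integer $k=k(d)$, which so far was known up to an additive error of one.

We prove that $k(d)$ is the largest $k$ with $k+\lceil\log_2k\rceil\le d$, and that strict double-normal pairs give the same value. This settles two problems of Kupavskii. We also find the order of the next term for every $d\ge3$: the difference between $N_d(n)$ and the Tur\'an number $t_k(n)$ is bounded if $d$ has the form $2^m+m$, and is of order $n$ otherwise. In three dimensions we obtain the exact answer $N_3(n)=\lfloor n^2/4\rfloor+4$ for all large $n$.
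\end{abstract}

\section{Introduction}

Let $V\subset\R^d$ be finite. Distinct points $x,y\in V$ are a \textit{double-normal pair} if
\begin{equation}\label{def}
0\le\ip{z-x}{y-x}\le\|y-x\|^2\qquad\text{for all }z\in V.
\end{equation}
Equivalently, none of the angles $\angle xyz$, $\angle yxz$ is obtuse. The pair is \textit{strict} if all these angles are acute. The (strict) double-normal pairs are the edges of the \textit{(strict) double-normal graph} of $V$.

Complete double-normal graphs correspond to sets without obtuse angles. By a theorem of Danzer and Gr\"unbaum \cite{DG}, such a set in $\R^d$ has at most $2^d$ points, and only the vertex sets of boxes attain this bound. Complete strict double-normal graphs correspond to \textit{acute sets}. Erd\H os and F\"uredi \cite{EF} found acute sets of exponential size, and Gerencs\'er and Harangi \cite{GH} constructed ones with $2^{d-1}+1$ points. Recently they showed that an acute set has at most $2^d\bigl(1-c/(d\log(d+1))\bigr)$ points for an absolute constant $c>0$ \cite{GH2}.

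Martini and Soltan \cite{MS} asked for the maximum numbers $N_d(n)$ and $N'_d(n)$ of double-normal and strict double-normal pairs among $n$ points of $\R^d$. In the plane the answers are $3\lfloor n/2\rfloor$ and $n$, see \cite{PS2}. From now on $d\ge3$. Write $K_k(N)$ for the complete $k$-partite graph with parts of size $N$, and $t_k(n)=\frac12(1-1/k)n^2+O(1)$ for the largest number of edges of a $k$-partite graph on $n$ vertices. The Erd\H os--Stone theorem gives
$$N_d(n)=t_{k(d)}(n)+o(n^2),\qquad N'_d(n)=t_{k'(d)}(n)+o(n^2),$$
where $k(d)$ is the largest $k$ such that every $K_k(N)$ is a subgraph of a double-normal graph in $\R^d$, and $k'(d)$ is its strict analogue. Pach and Swanepoel \cite{PS1} proved that $\lceil d/2\rceil\le k'(d)\le k(d)\le d-1$ and $k'(d)\ge d-O(\log d)$. In particular, $N_3(n)=n^2/4+o(n^2)$. Kupavskii improved both bounds. To state his result, put
$$\kappa(d)=\max\{k:\ k\le 2^{d-k}\}=\max\{k:\ k+\lceil\log_2k\rceil\le d\}.$$

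\begin{thm}[\cite{K}]\label{thk}
We have $k(d)\le\kappa(d)$. If $\R^{d-k}$ contains an acute set of size $k$, then $k'(d)\ge k$.
\end{thm}

With the acute sets of \cite{GH}, this yields $\kappa(d)-1\le k'(d)\le k(d)\le\kappa(d)$. It determines $k(d)$ when $d=2^j+j+1$ or $d=2^j+j+2$, and leaves two candidates for every other $d$, starting with $d=6$. Better acute sets cannot close the gap in all dimensions, since $\R^m$ has no acute set of size $2^m$ for $m\ge2$. Our main result closes it, and also replaces the error term $o(n^2)$ by one of the correct order.

\begin{thm}\label{thmain}
For every $d\ge3$ we have $k(d)=k'(d)=\kappa(d)$. Moreover, if $k=\kappa(d)$ and $s=2^{d-k}-k$, then
\begin{align}
\label{upper} N_d(n)&\le t_k(n)+O(sn+1),\\
\label{lower} N'_d(n)&\ge t_k(n)+\frac sk\,n-O(1),
\end{align}
where the implied constants depend only on $d$.
\end{thm}

The first values are as follows.
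$$\begin{array}{c|cccccccccc}
d&3&4&5&6&7&8&9&10&11&12\\ \hline
k&2&2&3&4&4&5&6&7&8&8\\
s&0&2&1&0&4&3&2&1&0&8
\end{array}$$
Kupavskii asked whether the bound coming from acute sets is sharp, and whether $k(d)=k'(d)$ for all $d$ \cite[Problems 1 and 2]{K}. The second answer is yes. The first is no, as $k'(6)=4$ and there is no acute set of four points in the plane. Since $s=0$ exactly when $d=2^m+m$ for some $m$, we also get the following dichotomy.

\begin{cor}
Both $N_d(n)$ and $N'_d(n)$ are $t_{\kappa(d)}(n)+O(1)$ if $d=2^m+m$ for some $m\ge1$, and $t_{\kappa(d)}(n)+\Theta(n)$ for all other $d\ge3$.
\end{cor}

In three dimensions we can answer the question of Martini and Soltan exactly.

\begin{thm}\label{th3}
For all sufficiently large $n$ we have
$$N_3(n)=N'_3(n)=\lfloor n^2/4\rfloor+4.$$
\end{thm}

We do not determine the coefficient of $n$ when $s>0$. For $N_d(n)$ it can exceed $s/k$: two concentric regular $2r$-gons of equal size in orthogonal planes of $\R^4$, with $r\ge2$ and $n=4r$, span $n^2/4+3n/2$ double-normal pairs. This example and the planar case, where $k=s=1$, suggest a question.

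\begin{prob}
Is it true that $N_d(n)=t_k(n)+\frac{3s}{2k}n+O(1)$ for all $d$?
\end{prob}

We prove \eqref{upper} in Section 2 and the upper bound of Theorem \ref{th3} in Section 3. Section 4 contains the constructions, and can be read on its own. The equalities $k(d)=k'(d)=\kappa(d)$ follow from \eqref{upper} and \eqref{lower}.

We use the following notation. We write $x\sim y$ if $x,y$ are a double-normal pair of $V$, and $e(W)$ for the number of such pairs inside $W\subset V$. A \textit{common neighbour} of a set is a point adjacent to all of its points. The \textit{direction} of a vector $a\ne0$ is $\hat a=a/\|a\|$. Vectors $a,b$ are \textit{$\eps$-orthogonal} if $|\ip ab|\le\eps\|a\|\|b\|$. The \textit{differences} of a set $X$ are the vectors $x-y$ with $x,y\in X$. A straight angle counts as obtuse.

\section{Upper bound on $\mathbf{N_d(n)}$}

The geometric content of \eqref{upper} is in the next two propositions. In both, $N$ is large enough in terms of $d$, and all graphs are subgraphs of the double-normal graph of a set $V\subset\R^d$.

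\begin{prop}\label{prA}
If there is a copy of $K_r(N)$, then $r\le2^{d-r}$. If this copy has a common neighbour, then $r+1\le2^{d-r}$.
\end{prop}

\begin{prop}\label{prB}
Let $k=\kappa(d)$, and let $W$ be a set of common neighbours of a copy of $K_{k-1}(N)$. Then $e(W)\le C|W|$, where $C$ depends only on $d$. If $k=2^{d-k}$, then $e(W)\le C$.
\end{prop}

We prove them first, and then pass to the whole graph by the stability method.

\subsection{Chains and the proof of Proposition \ref{prA}}

\begin{obs}\label{obs}
\emph{(a)} If $x\sim y$, then $|\ip{v}{y-x}|\le\|y-x\|^2$ for every difference $v$ of $V$.

\emph{(b)} If $x\sim y$ and $x'\sim y'$, then $\ip{x'-x}{y'-y}\le\min\{\|x'-x\|^2,\|y'-y\|^2\}$.

\emph{(c)} If both $x,x'$ are adjacent to both $y,y'$, then the bound in \emph{(b)} holds for $|\ip{x'-x}{y'-y}|$.
\end{obs}

\begin{proof}
Part (a) is immediate from \eqref{def}. Adding $\ip{x'-x}{y-x}\ge0$ and $\ip{x-x'}{y'-x'}\ge0$ gives $\ip{x'-x}{y'-y}\le\|x'-x\|^2$, and (b) follows by symmetry. For (c), apply (b) a second time with $y$ and $y'$ exchanged.
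\end{proof}

Let $0<\eps\le1/2$. An \textit{$\eps$-chain with axis $u$}, where $\|u\|=1$, is a set of at least $3\eps^{-2}$ points such that the direction of each nonzero difference is within distance $\eps$ of $u$ or $-u$. We order a chain by $\ip u\cdot$ and call all its points except the first and the last \textit{inner}. Every set that is large enough in terms of $d$ and $\eps$ contains an $\eps$-chain. To see this, split the unit sphere into finitely many cells of diameter at most $\eps$, number the points, colour each pair $a_i,a_j$ with $i<j$ by the cell containing the direction of $a_j-a_i$, and apply Ramsey's theorem.

\begin{lem}\label{lemchain}
Let $B\subset V$ be an $\eps$-chain with axis $u$, let $p$ be an inner point of $B$, and let $W$ be the set of common neighbours of $B$. Then $u$ is $2\eps$-orthogonal to all differences of $W\cup\{p\}$.
\end{lem}

\begin{proof}
Let $x\in W$, and let $b^-,b^+\in B$ precede and follow $p$. Then $\ip{x-p}{b^\pm-p}\ge0$, and the direction of $b^\pm-p$ is within $\eps$ of $\pm u$. So $u$ is $\eps$-orthogonal to $x-p$.

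Now let $x,y\in W$ be distinct. If $\tau$ is the least distance in $B$, then $\ip u\cdot$ grows by at least $\tau/2$ from each point of $B$ to the next. Hence the diameter of $B$ is at least $\eps^{-2}\tau$. It follows that $B$ has a nonzero difference $v$ with $\|v\|\le\eps\|x-y\|$ or $\|v\|\ge\|x-y\|/\eps$. In both cases $v$ is $\eps$-orthogonal to $x-y$ by Observation \ref{obs}(c), and $\hat v$ is within $\eps$ of $\pm u$.
\end{proof}

We need a robust form of the Danzer--Gr\"unbaum theorem. It is mentioned in \cite{EF} and proved in \cite[Lemma 2]{K}.

\begin{lem}[\cite{K}]\label{lemdg}
For every $m$ there is $\delta>0$ such that a subset of $\R^m$ with all angles at most $\pi/2+\delta$ has at most $2^m$ points.
\end{lem}

\begin{lem}\label{lemdim}
For every $d$ there is $\delta>0$ with the following property. Let $X\subset\R^d$ be a nonempty set without obtuse angles. Let $u_1,\dots,u_r$ be unit vectors that are $\delta$-orthogonal to each other and to all differences of $X$. Then $|X|\le2^{d-r}$.
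\end{lem}

\begin{proof}
For small $\delta$ the Gram matrix of any $d+1$ or fewer of the $u_i$ is close to the identity. So $r\le d$, the $u_i$ are independent, and the component of a difference $v$ of $X$ in their span has length $O(\delta)\|v\|$. The projection onto the orthogonal complement of the span is therefore injective on $X$ and changes its angles by $O(\delta)$. Apply Lemma \ref{lemdg}.
\end{proof}

For the rest of this section $\eps=\min\{\delta,1\}/50$, with $\delta$ from Lemma \ref{lemdim}.

\begin{proof}[Proof of Proposition \ref{prA}]
In the $i$-th part choose an $\eps$-chain $B_i$ with axis $u_i$ and an inner point $p_i$. Let $X$ consist of $p_1,\dots,p_r$ and of the common neighbour, if one is given. The set $X$ is a clique, so it has no obtuse angles. By Lemma \ref{lemchain}, $u_i$ is $2\eps$-orthogonal to the differences of $X$ and to those of $B_j$ for $j\ne i$. In particular it is $3\eps$-orthogonal to $u_j$. Lemma \ref{lemdim} gives $|X|\le2^{d-r}$.
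\end{proof}

\subsection{Proof of Proposition \ref{prB}}

The plan is to split the edges in $W$ into boundedly many classes (Step 1). Within a class, an endpoint can move only in directions almost orthogonal to a fixed clique of size $k+1$ (Step 2). There is room for at most one such direction (Step 3), which leaves a counting problem in the plane (Step 4).

As above, choose chains in the $k-1$ parts, with axes $u_i$ and inner points $p_i$. The $u_i$ are $3\eps$-orthogonal to each other and $2\eps$-orthogonal to all differences of $W\cup\{p_1,\dots,p_{k-1}\}$.

\medskip\noindent\textbf{Step 1. }
Orient the edges in $W$ arbitrarily. Split the unit sphere into finitely many cells of diameter at most $\eps$, and colour an edge $(x,y)$ by the list of cells that contain the directions of $y-x$, $p_i-x$ and $p_i-y$ for $i=1,\dots,k-1$. Fix a colour and an edge $(x_0,y_0)$ of this colour. Put
$$X=\{x_0,y_0,p_1,\dots,p_{k-1}\}.$$
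This is a clique of size $k+1$. For any edge $(x,y)$ of the same colour we have
$$\tfrac12\|y_0-p_i\|\|y-p_i\|\le\ip{y_0-p_i}{y-p_i}\le\|y-p_i\|^2,$$
and likewise for $x$. Thus
\begin{equation}\label{half}
\|y-p_i\|\ge\tfrac12\|y_0-p_i\|,\qquad\|x-p_i\|\ge\tfrac12\|x_0-p_i\|.
\end{equation}

For each distance $\rho>0$ that occurs in $X$, tile $\R^d$ by a grid of half-open cubes of diameter $\eps\rho/2$. Label the cubes by their integer coordinates modulo $\lceil2\sqrt d\,\eps^{-2}\rceil+1$. Points in different cubes with the same label are at distance at least $\rho/\eps$. Subdivide the edges $(x,y)$ of our colour according to the labels of the cubes containing $x$ and $y$, for all $\rho$ simultaneously.

Doing this for each colour, we split the edges into a number of classes bounded in terms of $d$. Fix a class $E$, and let $S$ and $T$ be the sets of first and second endpoints of its edges. Let $\Delta$ consist of the nonzero differences of $S$ and the nonzero differences of $T$. For every $v\in\Delta$ and every distance $\rho>0$ in $X$,
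\begin{equation}\label{gap}
\|v\|\le\eps\rho/2\qquad\text{or}\qquad\|v\|\ge\rho/\eps.
\end{equation}

\medskip\noindent\textbf{Step 2. }
We claim that every $v\in\Delta$ is $2\eps$-orthogonal to all differences of $X$. By symmetry, assume that $v=x'-x$ with $(x,y),(x',y')\in E$.

By \eqref{def} we have $\ip v{y-x}\ge0\ge\ip v{y'-x'}$. The directions of $y-x$ and $y'-x'$ are within $\eps$ of that of $y_0-x_0$, so $v$ is $\eps$-orthogonal to $y_0-x_0$. The same argument, with $p_i$ in place of $y$ and $y'$, applies to $p_i-x_0$.

It remains to consider $p_i-p_j$ and $p_i-y_0$. Let $\rho$ be the length of the vector in question. If $\|v\|\ge\rho/\eps$, we are done by Observation \ref{obs}(a). By \eqref{gap} we may thus assume $\|v\|\le\eps\rho/2$. For $p_i-p_j$ we are then done by Observation \ref{obs}(c). For $p_i-y_0$, apply Observation \ref{obs}(b) to $x\sim y$, $x'\sim p_i$, and then to $x\sim p_i$, $x'\sim y'$. With \eqref{half} this gives
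\begin{align*}
\ip v{p_i-y}&\le\|v\|^2\le\eps\|v\|\|p_i-y\|,\\
\ip v{p_i-y'}&\ge-\|v\|^2\ge-\eps\|v\|\|p_i-y'\|.
\end{align*}
The directions of $p_i-y$ and $p_i-y'$ are within $\eps$ of that of $p_i-y_0$, and the claim follows.

\medskip\noindent\textbf{Step 3. }
If $|E|\ge2$, pick $v\in\Delta$. Lemma \ref{lemdim} applied to $X$ and $u_1,\dots,u_{k-1},\hat v$ gives $k+1\le2^{d-k}$. So for $k=2^{d-k}$ each class has at most one edge, which proves the second assertion of the proposition.

We continue with the case $|E|\ge2$. Suppose that the angle between some $v,v'\in\Delta$ has sine at least $1/10$. A unit vector $w$ in their span that is orthogonal to $v$ is a combination of $\hat v,\hat v'$ with coefficients of absolute value at most $10$. Hence $w$ is $40\eps$-orthogonal to the $u_i$ and to the differences of $X$. Lemma \ref{lemdim} applied to $u_1,\dots,u_{k-1},\hat v,w$ gives $k+1\le2^{d-k-1}$, contrary to the maximality of $k=\kappa(d)$. So all these sines are less than $1/10$.

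Fix $v_0\in\Delta$ and put $h(\cdot)=\ip{\hat v_0}{\cdot}$. Then $|h(v)|\ge0.99\|v\|$ for $v\in\Delta$, so $h$ is injective on $S$ and on $T$. Let $(x,y),(x',y')\in E$ satisfy $h(x')>h(x)$ and $h(y')>h(y)$. The cosine of the angle between $x'-x$ and $y'-y$ is at least $0.98$. By Observation \ref{obs}(b), their lengths differ by a factor of at most $1/0.98$. Therefore
\begin{equation}\label{slope}
\frac34\le\frac{h(y')-h(y)}{h(x')-h(x)}\le\frac43.
\end{equation}

\medskip\noindent\textbf{Step 4. }
Represent each $(x,y)\in E$ by the point $(h(x),h(y))$ of the plane. Mark the highest and the lowest of these points on each vertical line. At most $2|S|$ points are marked.

Suppose that three unmarked points lie on a horizontal line, with abscissae $\xi_1<\xi_2<\xi_3$. Some point lies directly below the first of them, at distance $\eta$, say. By \eqref{slope},
$$\xi_2-\xi_1\ge\tfrac34\eta\ge\tfrac9{16}(\xi_3-\xi_1).$$
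In the same way, a point directly above the third one gives $\xi_3-\xi_2\ge\frac9{16}(\xi_3-\xi_1)$. The sum of these inequalities is false. Thus $|E|\le2|S|+2|T|\le4|W|$, and summing over the classes completes the proof.\qed

\subsection{Proof of (\ref{upper})}\label{secstab}

We use the Erd\H os--Simonovits stability theorem \cite{Si} in the following form. For all $k\ge2$, $N\ge1$ and $\beta>0$ there is $\alpha>0$ such that, for large $n$, every $K_{k+1}(N)$-free graph with $n$ vertices and at least $t_k(n)-\alpha n^2$ edges can be turned into a complete $k$-partite graph with parts of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ by changing at most $\beta n^2$ edges.

\begin{lem}\label{lemstab}
For all $k\ge2$ and $N\ge1$ there is $c_0>0$ such that the following holds for large $n$. Let $G$ be a $K_{k+1}(N)$-free graph on $n$ vertices with minimum degree at least $(1-1/k)n-1$. Then there are a partition of the vertices into sets $Z,V_1,\dots,V_k$ and a random copy of $K_k(N)$ in $G$, with parts $B_1,\dots,B_k$, such that

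\emph{(a)} each $v\in V_i$ is a common neighbour of $\bigcup_{j\ne i}B_j$ with probability at least $0.98$;

\emph{(b)} each $z\in Z$ is a common neighbour of $\bigcup_jB_j$ with probability at least $c_0$.
\end{lem}

\begin{proof}
Put $\gamma=1/(200k^2N)$ and $c_0=\gamma^{kN}/2<0.01$. Let $U_1,\dots,U_k$ be the parts given by the stability theorem. Sample $N$ vertices from each $U_i$, uniformly and independently. If $\beta$ is small and $n$ is large, then with probability at least $1-c_0$ the sampled vertices are distinct and form the parts of a $K_k(N)$. Our random copy is the sample conditioned on this event. The conditioning lowers any probability by at most $c_0$.

Let $Z$ be the set of vertices with at least $\gamma n$ neighbours in every $U_i$. Before conditioning, such a vertex is adjacent to the whole sample with probability at least $\gamma^{kN}$. This gives (b).

Any other vertex $v$ has fewer than $\gamma n$ neighbours in some $U_i$, and we put it in $V_i$ for one such $i$. By the degree condition, $v$ is adjacent to all but at most $\gamma n+2$ vertices outside $U_i$. Before conditioning, one of these exceptions is sampled with probability at most $kN\cdot2k\gamma=0.01$. This gives (a).
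\end{proof}

Let $k=\kappa(d)$, and call $e(V)-t_k(|V|)$ the \textit{excess} of $V$. Let $V$ have $n$ points and nonnegative excess. Deleting a point keeps all double-normal pairs among the other points. Since $t_k(n)-t_k(n-1)=n-\lceil n/k\rceil$, deleting a point of degree less than $n-\lceil n/k\rceil$ raises the excess by at least one. Repeat this as long as possible. If $n'$ points remain, their excess is at least $n-n'$ and at most $\binom{n'}2$, so $n'\ge\sqrt n$. It therefore suffices to bound the excess of large sets with minimum degree at least $(1-1/k)n-1$.

Let $V$ be such a set. Its graph is $K_{k+1}(N)$-free by Proposition \ref{prA}, so Lemma \ref{lemstab} applies, and
\begin{equation}\label{split}
e(V)\le t_k(n)+|Z|n+\sum_{i=1}^ke(V_i).
\end{equation}
A copy of $K_k(N)$ has fewer than $N$ common neighbours, and by Proposition \ref{prA} it has none if $s=0$. Taking expectations in (b), we get $|Z|\le N/c_0$, and $Z=\emptyset$ if $s=0$.

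By (a), both ends of a given edge in $V_i$ are common neighbours of $\bigcup_{j\ne i}B_j$ with probability more than $1/2$. Proposition \ref{prB} then gives $e(V_i)\le2Cn$, and $e(V_i)\le2C$ if $s=0$. Substituting into \eqref{split} proves \eqref{upper}.\qed

\medskip\noindent\textbf{Remark. }
Almost collinear subsets were brought into this problem in \cite{PS1}, where the inequalities of Observation \ref{obs} also appear in essence. The first assertion of Proposition \ref{prA} is the upper bound of Theorem \ref{thk}, and its derivation from Lemma \ref{lemdg} follows \cite{K}. Lemma \ref{lemchain} replaces the case analysis of \cite{K} by a choice of scale inside the chain. Proposition \ref{prB} has no counterpart in these papers. Stability was used for the related problem on diameters by Swanepoel \cite{Sw}.

\section{Upper bound on $\mathbf{N_3(n)}$}

In this section $d=3$, all implied constants are absolute, and $\eps$ is a sufficiently small absolute constant.

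\begin{lem}\label{lem3}
Let $B\subset V$ be an $\eps$-chain, let $\tau$ be the least distance between two of its inner points, and let $W$ be the set of common neighbours of $B$. Then $e(W)\le3$. If $e(W)\ge2$, then $W$ can be covered by four balls of radius $O(\tau)$.
\end{lem}

\begin{proof}
Let $p,p'$ be inner points at distance $\tau$, and let $\nu$ be the direction of $p'-p$. By Lemma \ref{lemchain}, $\nu$ is $3\eps$-orthogonal to the differences of $W\cup\{p\}$ and of $W\cup\{p'\}$. For $w\in W$ we have $w\sim p$ and $w\sim p'$, and so
\begin{equation}\label{height}
0\le\ip{w-p}\nu\le\tau.
\end{equation}
Also $\tau=\ip{w-p}\nu+\ip{p'-w}\nu\le3\eps(2\|w-p\|+\tau)$, whence
\begin{equation}\label{far}
\tau=O(\eps)\|w-p\|.
\end{equation}
A bar will denote the projection onto the plane $\nu^\perp$. On $W\cup\{p\}$ it is injective and changes directions and angles by $O(\eps)$. By \eqref{height}, it changes the inner product of two differences of this set by at most $\tau^2$.

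\medskip\noindent\textbf{Step 1. }
No triangle $pww'$ with $w,w'\in W$ is obtuse. Hence the rays $\bar p\bar w$ are distinct, and any two make an angle of at most $\pi/2+O(\eps)$. So they lie in a sector with such an opening. Order $W$ by the position of the ray in the sector, and call the first and last points \textit{extreme}.

Suppose that $x\sim y$, and that $y$ lies between $x$ and $z$ in this order. The triangles $\bar p\bar x\bar y$ and $\bar p\bar y\bar z$ form a quadrilateral whose angles at $\bar p,\bar x,\bar z$ are at most $\pi/2+O(\eps)$. Its interior angle at $\bar y$ is $\theta=\angle\bar x\bar y\bar p+\angle\bar p\bar y\bar z\le\pi+O(\eps)$. Since $x\sim y$, we have $\min\{\theta,2\pi-\theta\}=\angle\bar x\bar y\bar z\le\pi/2+O(\eps)$, and therefore $\theta\le\pi/2+O(\eps)$. The four angles add up to $2\pi$, so
\begin{equation}\label{rect}
\text{all angles of the quadrilateral $\bar p\bar x\bar y\bar z$ are }\pi/2+O(\eps).
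\end{equation}
Thus the directions of $p-x$ and $z-y$ differ by $O(\eps)$, and so do those of $y-x$ and $z-p$. Apply Observation \ref{obs} to the edges $x\sim y$ and $p\sim z$. Part (b) for the first pair of vectors, and part (a) for the second, show that in each pair the ratio of lengths is $1+O(\eps)$. Consequently the vector
$$D=(p-x)-(z-y)=(y-x)-(z-p)$$
satisfies
\begin{equation}\label{D}
\|D\|=O(\eps)\min\{\|p-x\|,\|y-x\|\}.
\end{equation}

\medskip\noindent\textbf{Step 2. }
Every edge in $W$ has an extreme endpoint. Otherwise there are points $w,x,y,z$, in this order, with $x\sim y$. By \eqref{rect} for $x,y,z$ and for $y,x,w$, the angles $\angle\bar p\bar x\bar y$, $\angle\bar p\bar y\bar x$, $\angle\bar x\bar p\bar z$ and $\angle\bar w\bar p\bar y$ are all $\pi/2+O(\eps)$. The first two force $\angle\bar x\bar p\bar y=O(\eps)$. The last two then give $\angle\bar w\bar p\bar z=\pi+O(\eps)$, which is impossible.

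Next, an extreme point $x$ has at most one non-extreme neighbour in $W$. Otherwise there are points $x,y,y',z$, in this or the reverse order, with $x\sim y$ and $x\sim y'$. By \eqref{D}, each of $y'-y$, $z-y'$ and $z-y$ is within $O(\eps)\|p-x\|$ of $p-x$. But the third vector is the sum of the first two.

Hence $e(W)\le3$: one edge may join the two extreme points, and each of them may have one more.

\medskip\noindent\textbf{Step 3. }
Let $e(W)\ge2$. Then some extreme $x$ is adjacent to a non-extreme $y$. Let $z$ be the other extreme point, so that Step 1 applies. Put $g=x-p$ and $f=y-x$. By \eqref{far} and \eqref{D}, we have $\tau=O(\eps)\min\{\|f\|,\|g\|\}$. The numbers
\begin{align*}
I_1&=\ip{p-x}{y-x},& I_2&=\ip{x-y}{z-y},\\
I_3&=\ip{y-z}{p-z},& I_4&=\ip{z-p}{x-p}
\end{align*}
are nonnegative, because $x\sim y$ and $p\sim z$. Expanding, we find
$$\|D\|^2=I_1+I_2+I_3+I_4,\qquad\ip Df=I_1+I_2,\qquad-\ip Dg=I_1+I_4.$$
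So $|\ip Df|$ and $|\ip Dg|$ are at most $\|D\|^2$, and by \eqref{D} the vector $D$ is $O(\eps)$-orthogonal to $f$ and $g$. The vectors $f,g,\nu$ are pairwise $O(\eps)$-orthogonal and we are in $\R^3$. Hence $\|D\|\le2|\ip D\nu|\le4\tau$, by \eqref{height}. It follows that $|\ip fg|=I_1\le16\tau^2$, and $\ip{\bar f}{\bar g}=O(\tau^2)$.

Take any $w\in W$ and write $\bar w-\bar p=\lambda\bar g+\mu\bar f$. Condition \eqref{def} for the edges $p\sim x$ and $x\sim y$ shows that $\lambda\|\bar g\|^2$ and $\mu\|\bar f\|^2$ are within $O(\tau^2)(1+|\lambda|+|\mu|)$ of the intervals $[0,\|\bar g\|^2]$ and $[0,\|\bar f\|^2]$, respectively. As $\tau$ is small compared with $\|\bar f\|$ and $\|\bar g\|$, this first gives $|\lambda|,|\mu|\le2$, and then
$$\lambda(\lambda-1)\|\bar g\|^2\le O(\tau^2),\qquad\mu(\mu-1)\|\bar f\|^2\le O(\tau^2).$$
On the other hand, $w\sim p$ implies
$$0\le\ip{p-w}{y-w}=\lambda(\lambda-1)\|\bar g\|^2+\mu(\mu-1)\|\bar f\|^2+O(\tau^2).$$
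So both terms are $O(\tau^2)$ in absolute value. Since $|\lambda(\lambda-1)|\ge\min\{\lambda^2,(\lambda-1)^2\}$, the number $\lambda$ is within $O(\tau/\|\bar g\|)$ of $0$ or $1$, and similarly $\mu$ is within $O(\tau/\|\bar f\|)$ of $0$ or $1$. With \eqref{height}, this puts $w$ within $O(\tau)$ of one of the points $p$, $p+g$, $p+f$, $p+g+f$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th3}]
Here $k=2$ and $s=0$. As in Section \ref{secstab}, we may assume that Lemma \ref{lemstab} applies, with $N$ a large constant and $Z=\emptyset$. By \eqref{split} it suffices to show that $e(V_1)+e(V_2)\le4$.

Suppose that there are five edges inside the parts. They have at most ten endpoints, so Lemma \ref{lemstab}(a) gives a copy of $K_2(N)$ for which each of the five edges joins two common neighbours of one of the parts. Choose $\eps$-chains $A$ and $B$ in the two parts, and let $W_A$, $W_B$ be their sets of common neighbours. Then $A\subset W_B$, $B\subset W_A$ and $e(W_A)+e(W_B)\ge5$.

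By Lemma \ref{lem3} both summands are at most $3$, so both are at least $2$. Let $\tau$ be the least distance between inner points of $B$. By symmetry we may assume that the inner points of $A$ are at mutual distances at least $\tau$. By Lemma \ref{lem3} they lie in four balls of radius $O(\tau)$, so their number is bounded by an absolute constant. But there are at least $3\eps^{-2}-2$ of them, a contradiction for small $\eps$.
\end{proof}

\section{Lower bound on $\mathbf{N'_d(n)}$}

\subsection{Proof of (\ref{lower})}

Let $m\ge1$ and $1\le k\le2^m$. Let $q_1,\dots,q_{2^m}$ be the points of $\{-1,1\}^m$, let $e_1,\dots,e_k$ be the standard basis of $\R^k$, and put $c=1/(4m)$. Define subsets of $\R^m\times\R^k$ by
\begin{align*}
\Gamma_i&=\bigl\{\bigl((1-ct^2)q_i,\ te_i\bigr):\ t=c,c^2,c^3,\dots\bigr\}&&\text{for }i\le k,\\
\Gamma_i&=\{(q_i,0)\}&&\text{for }i>k.
\end{align*}
We call $t$ the \textit{parameter} of a point. The points $(q_i,0)$ with $i>k$ have parameter $0$.

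\begin{prop}\label{prC}
Three distinct points of $\bigcup_i\Gamma_i$ form an acute triangle, unless they all lie in one $\Gamma_i$ or all have parameter $0$.
\end{prop}

\begin{proof}
Let $x,y,z$ be such points, with parameters $t_x,t_y,t_z$. Put $\alpha=1-ct_x^2$, $\beta=1-ct_y^2$ and $\gamma=1-ct_z^2$. These numbers lie in $[1-c,1]\subset[3/4,1]$. We show that $J=\ip{y-x}{z-x}$ is positive. Up to exchanging $y$ and $z$, there are three cases.

\medskip\noindent\textbf{Case 1. }
The points lie in three different sets. Then
$$J=t_x^2+\sum_{l=1}^m(\alpha\pm\beta)(\alpha\pm\gamma).$$
The sign in the first factor is plus if the cube vertices corresponding to $x$ and $y$ differ in coordinate $l$, and minus otherwise. The same rule with $z$ gives the second sign. Every factor lies in $[-ct_x^2,2]$, so every term is at least $-2ct_x^2$. Hence $J\ge t_x^2(1-2mc)=t_x^2/2$, which suffices if $t_x>0$.

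If $t_x=0$, then $\alpha=1$ and all terms are nonnegative. One of the other parameters, say $t_y$, is positive, so $1\pm\beta>0$. The term of any coordinate in which the second sign is plus is then positive, and such a coordinate exists.

\medskip\noindent\textbf{Case 2. }
We have $x,z\in\Gamma_i$ and $y\in\Gamma_j$ with $j\ne i$. Then
$$J=(t_z-t_x)\bigl(c(t_x+t_z)\sigma-t_x\bigr),\qquad\sigma=\ip{\alpha q_i-\beta q_j}{q_i}=\sum_{l=1}^m(\alpha\pm\beta).$$
At least one sign is plus, so $1<\frac32-(m-1)c\le\sigma\le2m$. If $t_z<t_x$, then $c(t_x+t_z)\sigma<4mct_x=t_x$, and both factors of $J$ are negative. If $t_z>t_x$, then $ct_z\ge t_x$, and both factors are positive.

\medskip\noindent\textbf{Case 3. }
We have $y,z\in\Gamma_i$ and $x\notin\Gamma_i$. Then
$$J=t_x^2+t_yt_z+\sum_{l=1}^m(\alpha\pm\beta)(\alpha\pm\gamma),$$
where the two signs in each term agree and are plus at least once. So $J\ge\frac94-mc^2>0$.
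\end{proof}

Now let $k=\kappa(d)$ and $m=d-k$. Take the $s=2^m-k$ points of parameter $0$, together with $n-s$ points spread as evenly as possible over $\Gamma_1,\dots,\Gamma_k$. By Proposition \ref{prC}, two points from different sets $\Gamma_i$ are a strict double-normal pair whenever one of them has positive parameter. Therefore
$$N'_d(n)\ge t_k(n-s)+s(n-s)=t_k(n)+\frac sk\,n-O(1).$$
This proves \eqref{lower} and completes the proof of Theorem \ref{thmain}.\qed

\subsection{Proof of the lower bound in Theorem \ref{th3}}

We show that $N'_3(n)\ge\lfloor n^2/4\rfloor+4$ for every $n\ge5$.

\medskip\noindent\textbf{Step 1. }
Use Proposition \ref{prC} with $m=2$, $k=1$ and $q_1=(1,1)$. Let $B$ consist of $\lfloor n/2\rfloor$ points of $\Gamma_1$. They have the form $(\alpha,\alpha,t)$ with $7/8\le\alpha\le1$. Lift one of the three other vertices of the square, putting
$$x=(1,-1,0),\qquad z=(-1,1,0),\qquad y=(-1,-1,\eta).$$
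For small $\eta>0$, the finitely many acute triangles given by Proposition \ref{prC} remain acute, and $xyz$ becomes acute as well. So in $B\cup\{x,y,z\}$ every pair not contained in $B$ is a strict double-normal pair. The same is true of the two points of $B$ with the smallest and the largest parameter, because each coordinate is strictly monotone along $B$.

\medskip\noindent\textbf{Step 2. }
Put $v=(1,-1,0)$, $w=(\frac14,\frac14,0)$ and $a(t)=y+tv+t^2w$. Replace $y$ by a set $A$ of $\lceil n/2\rceil-2$ points $a(t)$, where the parameters $t$ are distinct and sufficiently small powers of $1/4$.

By continuity, the acute angles of Step 1 stay acute when $y$ is replaced by any point of $A$. The angles $\angle a(t)\,q\,a(t')$ with $q\notin A$ are close to $0$. It remains to examine the angles $\angle q\,a(t)\,a(t')$ with $t\ne t'$.

For $b=(\alpha,\alpha,\cdot)\in B$ we have $\ip{b-y}v=0$, and therefore
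$$\ip{b-a(t)}{a(t')-a(t)}=(t'-t)\bigl((t+t')\sigma-2t\bigr),\qquad\sigma=\frac{\alpha+1}2-\frac{t^2}8\in\Bigl[\frac12,1\Bigr].$$
This is positive both for $t'<t$ and for $t'\ge4t$. So all pairs between $A$ and $B$ are strict double-normal pairs.

Finally, $\ip{x-y}v=2$ and $\ip{z-y}v=-2$. Hence $\angle x\,a(t)\,a(t')$ is acute for $t'>t$, and $\angle z\,a(t)\,a(t')$ is acute for $t'<t$. So $x$ forms a strict double-normal pair with the point of $A$ of smallest parameter, and $z$ with the point of largest parameter.

We have found all $\lfloor n^2/4\rfloor$ pairs between $B$ and $A\cup\{x,z\}$, one pair in $B$, the pair $xz$, and two pairs joining $x$ and $z$ to $A$. This completes the proof of Theorem \ref{th3}.\qed

\medskip\noindent\textbf{Remark. }
The constructions combine two earlier ideas. Giving each part its own extra dimension, and placing it on an arc as a rapidly converging sequence, is due to Pach and Swanepoel \cite{PS1}, and is also the method of \cite{K}. Moving a vertex of a cube inwards by about $t^2$ while lifting it by $t$ is the perturbation of Gerencs\'er and Harangi \cite{GH}, who credit the underlying idea to an anonymous contributor. The new point is that a single parabola does both jobs. The dimensions already spent on the arcs remove the right angles of the cube, so the base set need not be acute.

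\end{document}
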